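\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact law, sharp bound and quadratic growth of energy conversion by solitons in a generalized coupled Hirota system with four wave mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy that solitons convert between the two components of a generalized coupled Hirota system with four wave mixing, on plane wave and periodic wave backgrounds. For one soliton, the conversion is obtained in closed form. We then treat any number $N$ of solitons at all distances, collisions included. We prove that $N$ W-shaped solitons always form a positive superposition of translates of one soliton. This gives a bound on their conversion that is optimal for every $N$ and every background period. For $N$ anti-dark solitons, the largest conversion is determined within a factor $4/\pi$. Both bounds are linear in $N$. Finally, we show that a collision of solitons with different shapes can convert an energy of order $N^2$.
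\end{abstract}

\maketitle

\section{Introduction}

The Hirota equation \cite{Hirota} describes short pulses in optical fibers. At a special background frequency its breathers turn into solitons, among them the W-shaped and anti-dark solitons \cite{Liu15,Chowdury,Liu16}. The stability of the rational ones was recently analyzed in Ref.~\cite{Ling}. In coupled systems, four wave mixing (FWM) lets such waves move energy from one component to the other. For coupled nonlinear Schr\"odinger equations with this term, periodic conversion \cite{Zhao}, interference of bright solitons with a plane wave \cite{Qin} and exact breather spectra \cite{Cheng} have been reported. For the Hirota system with FWM, Xu, Yang, Zhao, Duan and Yang \cite{Xu} placed one soliton on a periodic background and traced the resulting breather-like pattern to energy conversion. They inferred the dependence of the conversion on the background from several parameter sets. To our knowledge, neither a formula for this conversion nor a bound valid through multi-soliton collisions has been given. Related results for scalar multi-solitons concern their peak amplitude \cite{Slunyaev} and their analytic continuation \cite{Rybkin}.

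In this paper, we first derive the conversion law for one soliton and for any number of separated solitons. It proves two of the three properties listed in Ref.~\cite{Xu} and corrects the remaining one. Our main results concern collisions, where the field is no longer a sum of solitons. We obtain an optimal bound for $N$ W-shaped solitons, and a bound that is optimal within a factor $4/\pi$ for $N$ anti-dark solitons. We also construct collisions in which the energy difference between the components approaches $\pi N(N+1)$ times the amplitude of the superposed plane wave. Solitons of one type never reach $2\pi N$ times this amplitude.

The equations and their $N$-soliton solutions are set out in Sec.~II. The conversion law, the two bounds and the quadratic growth are derived in Sec.~III. Section~IV gives the conclusions and the questions left open.

\section{The generalized coupled Hirota equations and their multi-soliton solutions}

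The model of Ref.~\cite{Xu} consists of the equation
\begin{equation}
iu_z+\tfrac12u_{tt}+(|u|^2+2|v|^2)u+v^2u^*
+i\beta\big[u_{ttt}+6(|u|^2+|v|^2)u_t+6v^*v_tu+3(v^2)_tu^*\big]=0
\label{model}
\end{equation}
and the same equation with $u$ and $v$ interchanged. Here $z$ is distance, $t$ is retarded time, and $\beta\ne0$ is real. With $u=(q_1+q_2)/2$ and $v=(q_1-q_2)/2$, each $q_j$ obeys the scalar Hirota equation $iq_z+\frac12q_{tt}+|q|^2q+i\beta(q_{ttt}+6|q|^2q_t)=0$.

The solitons are carried by $q_1$, on a plane wave of amplitude $A>0$ and frequency $\omega=1/(6\beta)$. We put
\begin{equation}
q_1=(A+p)e^{i\theta},\qquad \theta=\omega t-\frac{z}{108\beta^2},\qquad x=t-\frac{z}{12\beta}.
\end{equation}
Then $p(x,z)$ satisfies the complex modified Korteweg--de Vries (KdV) equation
\begin{equation}
p_z+\beta\big(p_{xxx}+6|A+p|^2p_x\big)=0. \label{mkdv}
\end{equation}
Unless stated otherwise, $q_2$ is the plane wave of amplitude $A'>0$ and frequency $\omega+\kappa$,
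\begin{equation}
q_2=A'e^{i\theta}e^{i[\kappa(x-c'z)+\delta]},\qquad c'=\beta(6A'^2-\kappa^2). \label{pump}
\end{equation}
The backgrounds $u_0,v_0=(Ae^{i\theta}\pm q_2)/2$ are plane waves if $\kappa=0$. Otherwise their intensities have period $2\pi/|\kappa|$.

Each soliton is labeled by an eigenvalue parameter $b_j>A$, and the $b_j$ are distinct. We define
\begin{equation}
\zeta_j=2\sqrt{b_j^2-A^2},\qquad \varphi_j=\arctan\frac{\zeta_j}{2A},\qquad
c_j=\beta(2A^2+4b_j^2),\qquad X_j=x_j+c_jz,
\end{equation}
with arbitrary real $x_j$. The real $N$-soliton solution of Eq.~(\ref{mkdv}) is that of the Gardner equation \cite{Wadati,Slunyaev},
\begin{equation}
p=2\im\frac{F_x}{F},\qquad F=\det(1+WG),\qquad
G_{jk}=\frac{2\sqrt{\zeta_j\zeta_k}}{\zeta_j+\zeta_k}, \label{real}
\end{equation}
where $W$ is diagonal with entries $W_j=\epsilon_je^{\zeta_j(x-X_j)+i\varphi_j}$ and $\epsilon_j=\pm1$.

To see this, note that $U=2(\ln F)_{xx}$ is a complex KdV $N$-soliton in a moving frame. Since $W_j^*=W_j(2A-i\zeta_j)/(2A+i\zeta_j)$, the function $\Psi=e^{-iAx}F^*/F$ is its Jost solution at energy $A^2$. Then $A+p=i\Psi_x/\Psi$ is the associated Miura field \cite{Miura}. The real part of the Miura relation reads
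\begin{equation}
(\ln|F|^2)_{xx}=(A+p)^2-A^2 .\label{density}
\end{equation}
At a real zero of $F$ the left side would diverge while $p$ stayed bounded. Hence there is no such zero.

For $N=1$, Eq.~(\ref{real}) gives $p=\epsilon_1f(x-X_1;\zeta_1,\Phi_1)$, where
\begin{equation}
f(x;\zeta,\Phi)=\frac{\zeta\sin\Phi}{\cosh\zeta x+\cos\Phi},\qquad
\Phi_j=\begin{cases}\varphi_j,&\epsilon_j=+1\ \text{(anti-dark)},\\ \pi-\varphi_j,&\epsilon_j=-1\ \text{(W-shaped)}.\end{cases}
\end{equation}
Up to an overall sign, these are the solutions studied in Ref.~\cite{Xu}, which have $\delta=\pi$ and the parameter $b=-\epsilon_1b_1$.

The two types are the ends of a continuous family of shapes. Write $b_j=A\cosh\alpha_j$, and apply the $N$-fold Darboux transformation \cite{MS} to the constant solution. The seed eigenfunctions are $(\cosh(Y_j+\alpha_j/2),-\cosh(Y_j-\alpha_j/2))$, where $2Y_j-\zeta_j(x-c_jz)$ is a complex constant. Up to an overall sign, the result is
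\begin{equation}
A+p=A\frac{\tau_1}{\tau_0},\qquad
\tau_n=\det\Big[\sum_{s,s'=\pm1}e^{s(Y_j+n\alpha_j)+s'(Y_k^*-n\alpha_k)}
\sech\frac{s\alpha_j-s'\alpha_k}{2}\Big]_{j,k=1}^N . \label{complex}
\end{equation}
The kernel $\sech$ is strictly positive definite, so $\tau_0>0$. Equation~(\ref{density}) becomes $(\ln\tau_0)_{xx}=|A+p|^2-A^2$. Expanding with Cauchy's determinant formula and removing a common factor gives the usual multi-breather form \cite{TW},
\begin{equation}
\tau_n=\sum_{I,I'\subset\{1,\dots,N\}}K_IK_{I'}
\prod_{j\in I,\,k\in I'}\frac{\cosh^2\frac{\alpha_j+\alpha_k}{2}}{\cosh^2\frac{\alpha_j-\alpha_k}{2}}
\prod_{j\in I}B_je^{2n\alpha_j}\prod_{k\in I'}B_k^*e^{-2n\alpha_k},\qquad
K_I=\prod_{\substack{j,k\in I\\ j<k}}\frac{\sinh^2\frac{\alpha_j-\alpha_k}{2}}{\sinh^2\frac{\alpha_j+\alpha_k}{2}} .
\label{tau}
\end{equation}
Here $B_j=\cos\varphi_j\,e^{\zeta_j(x-X_j)+i\chi_j}$, and the shape angles $\chi_j$ are arbitrary. For $N=1$,
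\begin{equation}
p=e^{i\vartheta_1}f(x-X_1;\zeta_1,\Phi_1),\qquad \cos\Phi_j=\cos\varphi_j\cos\chi_j,\qquad
e^{i\vartheta_j}=\frac{\sin\varphi_j\cos\chi_j+i\sin\chi_j}{\sin\Phi_j}, \label{shape}
\end{equation}
with $0<\Phi_j<\pi$. The angles $\chi_1=0$ and $\chi_1=\pi$ return the anti-dark and W-shaped solitons.

\section{Energy conversion of solitons on different backgrounds}

As in Ref.~\cite{Xu}, the perturbation energies are $E_u=\int(|u|^2-|u_0|^2)\,dt$ and $E_v=\int(|v|^2-|v_0|^2)\,dt$. All integrals run over the real line. Expanding the squares and using Eq.~(\ref{density}), we get
\begin{equation}
E_u+E_v=\sum_j\zeta_j,\qquad
\Delta(z)\equiv E_u-E_v=\re\int p\,e^{i\theta}q_2^*\,dx . \label{Delta}
\end{equation}
These relations hold for any bounded solution $q_2$, and they show that the conversion is described entirely by $\Delta$. For the wave (\ref{pump}),
\begin{equation}
\Delta(z)=A'\re\big[\hat p(\kappa,z)e^{i(\kappa c'z-\delta)}\big],\qquad
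\hat p(\kappa,z)=\int p\,e^{-i\kappa x}dx .\label{fourier}
\end{equation}
Thus $A'|\hat p(\kappa,z)|$ is the maximum of $|\Delta(z)|$ over the relative phase $\delta$.

\subsection{Conversion law for single and separated solitons}

The profile $f$ has period $2\pi i/\zeta$, and it has residues $\mp i$ at $\zeta x=i(\pi\mp\Phi)$. Shifting the contour by one period gives its Fourier transform,
\begin{equation}
C(\kappa;\zeta,\Phi)=2\pi\frac{\sinh(\kappa\Phi/\zeta)}{\sinh(\kappa\pi/\zeta)} . \label{C}
\end{equation}
It equals the area $2\Phi$ at $\kappa=0$ and decreases with $|\kappa|$. We write $C_j=C(\kappa;\zeta_j,\Phi_j)$ and
\begin{equation}
\Omega_j=\kappa(c_j-c')=\beta\kappa\big(\kappa^2+2A^2+4b_j^2-6A'^2\big).
\end{equation}

\textbf{Result 1.} \emph{For one anti-dark or W-shaped soliton,}
\begin{equation}
E_{u,v}=\tfrac12\zeta_1\pm\tfrac12\epsilon_1A'C_1\cos(\Omega_1z+\kappa x_1+\delta). \label{law}
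\end{equation}
\emph{For any solution (\ref{real}) or (\ref{complex}), there are constants $\delta_j^\pm$ and $c>0$ such that}
\begin{equation}
\Delta(z)=A'\sum_{j=1}^NC_j\cos(\Omega_jz+\delta_j^\pm)+O(e^{-c|z|}),\qquad z\to\pm\infty. \label{lawN}
\end{equation}

Equation~(\ref{law}) follows from Eqs.~(\ref{Delta})--(\ref{C}). To prove Eq.~(\ref{lawN}), let the smallest distance $R$ between the centers $X_j$ be large, and consider the points $x$ whose nearest center is $X_j$. Divide $F$ by its monomial containing exactly those $W_k$ with $X_k<X_j$. This monomial has constant argument, so it does not contribute to $p$. The quotient is
\[
1+e^{-\zeta_jd_j}W_j+r,\qquad
e^{-\zeta_jd_j}=\prod_{X_k<X_j}\Big(\frac{\zeta_j-\zeta_k}{\zeta_j+\zeta_k}\Big)^2,\qquad
|r|+|r_x|=O\Big((1+|W_j|)\sum_{k\ne j}e^{-\zeta_k|x-X_k|}\Big).
\]
Since $W_j$ lies on a fixed nonreal ray, $|1+e^{-\zeta_jd_j}W_j|$ is at least a constant times $1+|W_j|$. Taking the logarithmic derivative and integrating over $x$, we obtain
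\begin{equation}
\int\Big|p-\sum_j\epsilon_jf(x-X_j-d_j;\zeta_j,\Phi_j)\Big|\,dx=O\big(e^{-R\min_j\zeta_j/2}\big). \label{separate}
\end{equation}
The same division applies to Eq.~(\ref{tau}), where the dominant monomial is common to $\tau_0$ and $\tau_1$. It gives Eq.~(\ref{separate}) with the profiles (\ref{shape}) and other constant shifts. The speeds $c_j$ are distinct, so $R$ grows linearly with $|z|$, and Eq.~(\ref{lawN}) follows.

We can now examine the three properties reported in Ref.~\cite{Xu}. (i) The midline of each energy is the constant $\zeta_1/2$. (ii) The exchange $E_{\max}-E_{\min}$ was found there to decrease with $A'$. By Eq.~(\ref{law}) it equals $A'C_1$ whenever $\Omega_1\neq0$, so at fixed period it \emph{increases} in proportion to $A'$. The reported decrease arises because the period was changed at the same time, along $\kappa^2=6A'^2+1/12$ with $\beta=1$, and $C_1$ decays exponentially in $|\kappa|$. (iii) A W-shaped soliton converts more than the anti-dark soliton with the same $b_1$, because $C$ increases with $\Phi$.

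On a periodic background, the conversion by one soliton vanishes if and only if $\kappa^2=6A'^2-2A^2-4b_1^2$. The envelope-like solitons of Ref.~\cite{Xu}, with $A=1$, $b_1=2$, $A'=10$ and $\kappa^2=582$, satisfy this condition.

\subsection{Optimal bound for W-shaped solitons}

Result 1 says nothing about distances at which the solitons overlap. For W-shaped solitons, these distances are covered by an exact superposition formula. In this subsection and the next, $b$ is any number with $b\ge\max_jb_j$, and $\zeta,\varphi$ are the corresponding parameters.

\textbf{Result 2.} \emph{Let all $\epsilon_j=-1$ in Eq.~(\ref{real}). Put $\Phi=\pi-\varphi$ and $N_{\rm eff}=\sum_j\Phi_j/\Phi$. At every $z$ there is a positive measure $\mu_z$ of total mass $N_{\rm eff}$ such that}
\begin{equation}
p(x,z)=-\int f(x-s;\zeta,\Phi)\,d\mu_z(s). \label{mixture}
\end{equation}
\emph{Consequently, for any bounded solution $q_2$,}
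\begin{equation}
|\Delta(z)|\le N_{\rm eff}\sup_s|\Delta_b(z;s)|, \label{general}
\end{equation}
\emph{where $\Delta_b(z;s)$ belongs to a single W-shaped soliton with parameter $b$ and center $s$. For the wave (\ref{pump}),}
\begin{equation}
|\Delta(z)|\le N_{\rm eff}\,A'\,C(\kappa;\zeta,\Phi)\qquad\text{for all }z. \label{Wbound}
\end{equation}
\emph{For every $N$, $A$, $b$ and $\kappa$, the supremum of the ratio of the two sides of Eq.~(\ref{Wbound}) is $1$.}

We begin with a positivity property of the determinant. It is a complex analogue of the expansion of a KdV multi-soliton in squared eigenfunctions \cite{GGKM}. Let $F=\det(1+WG)$ with $W_j=e^{\zeta_j(x-X_j)+i\psi_j}$, where $x$ and $X_j$ are real and the phases $0\le\psi_j<\pi$ are arbitrary. We claim that
\begin{equation}
F\neq0,\qquad V\equiv2\im\frac{F_x}{F}\ge0,\qquad \int V\,dx=2\sum_j\psi_j . \label{positive}
\end{equation}

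Firstly, $G$ is positive definite, being the Gram matrix of the functions $\sqrt{2\zeta_j}\,e^{-\zeta_js}$ on $s>0$. With $\psi=\frac12\max_j\psi_j$, the Hermitian part of $e^{i\psi}(W^{-1}+G)$ is therefore positive definite. Hence $F\ne0$.

Secondly, let $Z=\operatorname{diag}(\zeta_j)$ and $g=(\sqrt{\zeta_1},\dots,\sqrt{\zeta_N})^T$, so that $ZG+GZ=2gg^T$. The matrix $S=(W^{-1}+G)^{-1}$ is symmetric. Writing $w=Sg$, we have
\[
\frac{F_x}{F}=\tr(SZG)=\tfrac12\tr\big[S(ZG+GZ)\big]=g^Tw=w^\dagger\big[(W^*)^{-1}+G\big]w .
\]
The imaginary part gives $V=2\sum_j|w_j|^2\sin\psi_j/|W_j|\ge0$.

Thirdly, $F\to1$ as $x\to-\infty$ and $F/\det(WG)\to1$ as $x\to+\infty$. The convergence is exponential, also for derivatives, and uniform in the phases. So $\int V\,dx$ is continuous in the phases and equals $2\sum_j\psi_j$ modulo $4\pi$. It vanishes when all phases vanish, which proves Eq.~(\ref{positive}).

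For W-shaped solitons, complex conjugation of $F$ shows that $-p=V$ with $\psi_j=\Phi_j$. We now replace $x$ by $x+iy$, which changes the phases to $\Phi_j+\zeta_jy$. Both $\varphi/\zeta$ and $(\pi-\varphi)/\zeta$ are decreasing functions of $\zeta$, the first because $\arctan$ is concave. All the phases therefore stay in $(0,\pi)$ throughout the strip
\begin{equation}
-\Phi/\zeta<y<(\pi-\Phi)/\zeta . \label{strip}
\end{equation}
By Eq.~(\ref{positive}), $V(x,y)=2\im[F_x(x+iy)/F(x+iy)]$ is harmonic and nonnegative there, and $\int V(x,y)\,dx\le2\pi N$.

Take two levels $y_0<0<y_1$ inside the strip, and let $h=y_1-y_0$. Between them $V$ is bounded. The Poisson kernel of a strip \cite{Widder} has exactly the soliton profile, so
\[
V(x,0)=\frac1{2\pi}\int\Big[f\Big(x-s;\frac\pi h,-\frac{\pi y_0}{h}\Big)V(s,y_1)
+f\Big(x-s;\frac\pi h,\frac{\pi y_1}{h}\Big)V(s,y_0)\Big]ds .
\]
Let $y_0$ and $y_1$ tend to the edges of the strip (\ref{strip}). The positive measures $V(s,y)\,ds/2\pi$ have mass at most $N$ and uniformly decaying tails, so they converge weakly along a subsequence. The kernels converge uniformly. Hence
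\begin{equation}
-p=f(\,\cdot\,;\zeta,\Phi)*\mu^{(1)}+f(\,\cdot\,;\zeta,\pi-\Phi)*\mu^{(0)} \label{twoterm}
\end{equation}
with positive measures $\mu^{(0)}$ and $\mu^{(1)}$, where $*$ denotes convolution.

Comparing the transforms (\ref{C}), we also find
\[
f(\,\cdot\,;\zeta,\pi-\Phi)=\frac1{2\pi}\,f(\,\cdot\,;\zeta,\Phi)*
f\Big(\,\cdot\,;\frac{\pi\zeta}{\Phi},\frac{\pi(\pi-\Phi)}{\Phi}\Big).
\]
The last factor is positive because $\Phi>\pi/2$. Substitution into Eq.~(\ref{twoterm}) gives Eq.~(\ref{mixture}). Integration over $x$ fixes the mass, since $-\int p\,dx=2\sum_j\Phi_j$. The bounds (\ref{general}) and (\ref{Wbound}) follow because $\Delta$ is linear in $p$.

It remains to prove optimality. Choose distinct $b_j$ close to $b$, and place the solitons far apart with $\kappa(X_j+d_j)\in2\pi\mathbb Z$. By Eq.~(\ref{separate}), $|\hat p|$ is then arbitrarily close to $\sum_jC_j$. As all $b_j\to b$, this sum tends to $NC(\kappa;\zeta,\Phi)$ and $N_{\rm eff}\to N$. Taking $\delta=0$ completes the proof.

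Result 2 has a simple meaning. Per unit of area, no collision of W-shaped solitons converts more energy than its narrowest member can convert alone. By Eq.~(\ref{general}), this remains true when $q_2$ is an elliptic wave, a breather or any other bounded solution.

\subsection{Bound for anti-dark solitons}

For anti-dark solitons $\Phi=\varphi<\pi/2$, so the second term of Eq.~(\ref{twoterm}) cannot be absorbed into the first. Its kernel has the more slowly decaying transform, and a different argument is needed.

\textbf{Result 3.} \emph{Let all $\epsilon_j=+1$ in Eq.~(\ref{real}). Then}
\begin{equation}
|\Delta(z)|\le\frac4\pi\,NA'\,C(\kappa;\zeta,\varphi)\qquad\text{for all }z. \label{Abound}
\end{equation}
\emph{For every $N$, $A$, $b$ and $\kappa$, the factor $4/\pi$ cannot be replaced by a number below $1$.}

The last statement follows from separated solitons, exactly as above. For $\kappa=0$, Eq.~(\ref{positive}) gives $\hat p=2\sum_j\varphi_j\le2N\varphi$. As $p$ is real, we may now assume $\kappa>0$.

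Let $F(x,s)$ be the determinant with $W_j=e^{\zeta_j(x-X_j)+\varphi_js}$, and put $H=F_x/F$, so that $p=2\im H(x,i)$. For a real phase $\delta_0$, define
\[
J(s)=-\frac1\kappa\int H_x(x,s)\sin(\kappa x+\delta_0)\,dx .
\]
By Eq.~(\ref{positive}) and its complex conjugate, $J$ is analytic for $|\im s|<L\equiv\pi/\varphi$ and real for real $s$. Integration by parts gives $\im J=\int\im H\cos(\kappa x+\delta_0)\,dx$. Therefore
\begin{equation}
|\hat p|=\max_{\delta_0}\,2\im J(i),\qquad |\im J(s)|\le|\im s|\sum_j\varphi_j\le\pi N . \label{Jtop}
\end{equation}

On the real axis, $J$ obeys a second bound. Fix a real $s$, let $0<y<\pi/\zeta$, and put $V=2\im H(x+iy,s)$. Equation~(\ref{positive}) applies with $\psi_j=\zeta_jy$. Shifting the contour in each term of $V_x=-i[H_x(x+iy,s)-H_x(x-iy,s)]$ yields
\[
2\sinh(\kappa y)\Big|\int H_x(x,s)e^{i\kappa x}dx\Big|=\kappa\Big|\int Ve^{i\kappa x}dx\Big|\le2\pi N\kappa .
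\]
Letting $y\to\pi/\zeta$ and writing $\rho=\kappa\varphi/\zeta$, we obtain
\begin{equation}
|J(s)|\le\frac{\pi N}{\sinh\rho L}\qquad(s\text{ real}). \label{Jbottom}
\end{equation}

We combine these two bounds by comparison with a square wave, a device taken from Kolmogorov-type inequalities for analytic functions \cite{Osipenko}. Fix $1<l<L$ and work in the strip $0\le\im s\le l$. Since $\im J$ is bounded in a wider strip, $J'$ is bounded in this one. By Eq.~(\ref{Jbottom}), so is $J$. Put $s_n=(n+\frac12)\pi/\rho$ for $n\in\mathbb Z$, and define
\[
J_*(s)=4N\sum_{m=1,3,5,\dots}\frac{(-1)^{(m-1)/2}\sin m\rho s}{m\sinh m\rho l},\qquad
M(s)=\prod_{n\ge0}\coth\frac{\pi(s_n-s)}{2l}\coth\frac{\pi(s_n+s)}{2l}.
\]

On the upper edge, $\im J_*=\pi N\operatorname{sgn}\cos(\rho\re s)$, and $J_*$ has only logarithmic singularities, at $s_n+il$. On the lower edge $J_*$ is real, with
\begin{equation}
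(-1)^nJ_*(s_n)\ge\frac{4N}{\sinh\rho l}>|J(s_n)| . \label{nodes}
\end{equation}
The function $M$ satisfies $M(s+\pi/\rho)=-M(s)$ and $M(i)>0$. On both edges it is real and has the sign of $\cos(\rho\re s)$. It has simple zeros at $s_n+il$. Its only poles in the strip are the $s_n$, where it behaves as a positive multiple of $(-1)^n/(s_n-s)$.

Now consider the harmonic function $\im[(J_*-J)M]$. It is nonnegative on the upper edge by Eq.~(\ref{Jtop}), and the zeros of $M$ suppress the logarithms there. It vanishes on the lower edge away from the poles. By Eq.~(\ref{nodes}), its singular part at each pole is a positive multiple of $\im[1/(s_n-s)]\ge0$. It is also bounded below, because $J$ and $J'$ are bounded while $J_*$ and $M$ are periodic. The minimum principle for a strip shows that it is nonnegative everywhere. At $s=i$ this gives
\[
\im J(i)\le\im J_*(i)=4N\sum_{m=1,3,5,\dots}\frac{(-1)^{(m-1)/2}\sinh m\rho}{m\sinh m\rho l}
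\le4N\frac{\sinh\rho}{\sinh\rho l},
\]
since the terms alternate and decrease. Letting $l\to L$ and using Eq.~(\ref{Jtop}), we get $|\hat p|\le8N\sinh(\kappa\varphi/\zeta)/\sinh(\kappa\pi/\zeta)$, which is Eq.~(\ref{Abound}).

\subsection{Quadratic growth for solitons of different shapes}

When all solitons are of one type, Eq.~(\ref{positive}) gives $|\Delta|\le2A'\sum_j\Phi_j<2\pi NA'$. By Result 1, separated solitons of any shapes obey the same limit. A collision of different shapes can exceed it by an unbounded factor.

\textbf{Result 4.} \emph{Let $N\ge2$, $\kappa\in\mathbb R$, $A'>0$ and $\eta>0$ be given. There is a solution (\ref{complex}), with suitable $A$ and with $\delta=\pi/2$, such that}
\begin{equation}
\Delta(0)>\big[\pi N(N+1)-\eta\big]A',\qquad \limsup_{|z|\to\infty}|\Delta(z)|<2\pi NA' . \label{quadratic}
\end{equation}
\emph{If $\kappa=0$, any $A>0$ can be used.}

The second inequality follows from Eq.~(\ref{lawN}) and $C_j<2\pi$. For the first, we start from the potential $\frac14N(N+1)\sech^2(\xi/2)$. It is reflectionless, and its bound states decay at the rates $j/2$, $j=1,\dots,N$. It equals $2\partial_\xi^2\ln(1+e^\xi)^{N(N+1)/2}$. The Kay--Moses formula \cite{KM} therefore provides constants $m_j>0$ with
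\begin{equation}
(1+e^\xi)^{N(N+1)/2}=\sum_{I\subset\{1,\dots,N\}}\ \prod_{\substack{j,k\in I\\ j<k}}\Big(\frac{j-k}{j+k}\Big)^2\prod_{j\in I}m_je^{j\xi}. \label{PT}
\end{equation}
No extra exponential factor appears, because both sides tend to $1$ as $\xi\to-\infty$.

Fix $0<\gamma<\pi$ and choose
\[
\zeta_j=j\sigma,\qquad B_j|_{z=0}=m_je^{j(\xi+i\gamma)},\qquad \xi=\sigma x ,
\]
with $\sigma>0$. Let $\sigma/A\to0$, so that $2\alpha_j=j\sigma/A+O(\sigma^3/A^3)$. Put $T=(1+e^{\xi+i\gamma})^{N(N+1)/2}$. Equations~(\ref{tau}) and (\ref{PT}) give
\[
\tau_0\to|T|^2,\qquad \frac A\sigma(\tau_1-\tau_0)\to T_\xi T^*-TT_\xi^* ,
\]
coefficient by coefficient, as polynomials in $e^\xi$ of degree at most $N(N+1)$.

The polynomial $|T|^2$ is bounded below by a positive multiple of $(1+e^\xi)^{N(N+1)}$, and so is $\tau_0$ for small $\sigma/A$. The constant and highest terms of $\tau_1-\tau_0$ cancel exactly. Hence $p/\sigma=(A/\sigma)(\tau_1-\tau_0)/\tau_0$ is bounded by a fixed multiple of $e^{-|\xi|}$. Dominated convergence gives
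\[
\frac p\sigma\to2i\im\frac{T_\xi}{T}=\frac i2N(N+1)\,f(\xi;1,\gamma)\qquad\text{in }L^1(d\xi).
\]
By Eq.~(\ref{fourier}) with $\delta=\pi/2$, we then have, uniformly in $\kappa$,
\begin{equation}
\frac{\Delta(0)}{A'}=\tfrac12N(N+1)\,C(\kappa/\sigma;1,\gamma)+o(1).
\end{equation}
We first take $\gamma$ close to $\pi$, then $\sigma$ large compared with $|\kappa|$, and finally $A$ large compared with $\sigma$. The right side is then as close to $\pi N(N+1)$ as we wish. If $\kappa=0$, we can instead keep $A$ fixed and take $\sigma$ small. This proves Result 4.

At $z=0$ the $N$ solitons thus act as $N(N+1)/2$ coincident copies of the broadest one. On a plane wave background, their total perturbation energy $\sum_j\zeta_j$ can be arbitrarily small while the converted energy is of order $N^2A'$.

\section{Conclusions}

We have determined how FWM converts energy in the generalized coupled Hirota system. For one soliton, Eq.~(\ref{law}) gives the exact dependence on the amplitude and period of the background. For $N$ W-shaped solitons, the superposition formula (\ref{mixture}) yields a bound that holds through all collisions and is optimal at every period. For $N$ anti-dark solitons, the largest conversion lies between $1$ and $4/\pi$ times $NA'C(\kappa;\zeta,\varphi)$. Solitons of different shapes escape these linear bounds and can convert an energy that grows quadratically with $N$.

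Three questions remain open. We do not know whether the factor $4/\pi$ can be removed. For mixtures of W-shaped and anti-dark solitons we have the asymptotic law (\ref{lawN}), but no sharp bound during the collision. Finally, Result 4 is a lower bound, and we have not proved that $\pi N(N+1)A'$ is the supremum over all shapes.

\end{document}
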